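\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\calR}{\mathcal R}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calV}{\mathcal V}
\newcommand{\rcut}{\rho_{\rm cut}}
\newcommand{\rpart}{\rho_{\rm part}}
\DeclareMathOperator{\diag}{diag}

\title{The Optimal Trade-off between Rate, Error and Conditioning in Approximate All-Reduce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ring All-Reduce sums the gradients of $N$ workers at normalized rate $2(N-1)/N$. Munim and Ramamoorthy showed that error $\delta$ is achievable at rate $1+(N-2)/c$ with a condition number of order $\delta^{-(\lceil c/N\rceil-1)}$. This exponent diverges as the rate approaches one. We give a protocol with the same rate and number of rounds whose exponent is $1$ for every $c$. It superimposes the reduction of one chunk, at small amplitude, on the broadcast of the previous chunk.

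We prove a matching converse for all linear ring protocols, measuring conditioning by the amplification of relative errors in the messages. At any rate $\calR\in(1,2-2/N]$, the optimal condition number is $\Theta(N+\sqrt{\sigma(\sigma+1)}/\delta)$, where $\sigma=2(N-1)-N\calR$ and the implied constants are absolute. As $\delta\to0$ and then $\calR\to1$, the optimal product of error and condition number tends to $\sqrt{(N-1)(N-2)/12}$. Finally, on every directed network, every throughput below the cut-set bound is achievable with condition number $O(1/\delta)$. This order is necessary above a partition bound, which for symmetric links is the throughput of tree packing.
\end{abstract}

\section{Introduction}

In data-parallel training, each of $N$ workers $W_0,\dots,W_{N-1}$ computes a gradient $g_i\in\mathbb R^d$ on its share of a batch. Before the model can be updated, every worker needs the sum $s=g_0+\dots+g_{N-1}$. This operation is called All-Reduce. We assume $N\ge3$ throughout.

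\noindent{\bf Background and Motivation:} The standard ring algorithm \cite{PY} computes $s$ exactly, and each worker sends $2(N-1)d/N$ real numbers. Munim and Ramamoorthy \cite{MR} discovered that an arbitrarily small error allows this load to be lowered to almost $d$. Their protocol, CERAR, splits each gradient into $c$ chunks and runs for $c+N-2$ rounds. Their Theorem~1 shows that the error can tend to zero. Their Theorem~2 and Corollary~1 quantify the price: for error $O(\epsilon)$, the encoding matrices have condition number $\Theta(\epsilon^{-r_\star})$, where $r_\star=\lceil c/N\rceil-1$. Rates near one therefore come with very large exponents. We ask how much of this instability is unavoidable.

\noindent{\bf Problem Formulation:} A \emph{linear protocol} sends $m$ real scalars in a fixed order, each from one worker to another. Each scalar is a fixed linear function of the sender's gradient and of the scalars that the sender has already received. The output $\hat g_i$ of $W_i$ is formed in the same way. In a \emph{ring protocol}, $W_i$ sends only to $W_{i+1}$, with indices modulo $N$. The \emph{rate} is $m/(Nd)$.

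Stack the inputs and outputs as $g,\hat g\in\mathbb R^{Nd}$, and let $Fg\in\mathbb R^m$ list the messages. If $z_e$ is added to the $e$-th message in transit, the output has the form
\[
\hat g=Tg+Hz .
\]
The desired transfer matrix is $J=\one\one^T\otimes I_d$, where $\one$ is the all-ones vector. Put $E=T-J$, and denote $d\times d$ blocks by $T_{ik}$ and $E_{ik}$. The \emph{error} and the \emph{condition number} of the protocol are
\begin{equation}\label{eq:defs}
\frac{\norm{E}_F}{\norm{J}_F}=\frac{\norm{E}_F}{N\sqrt d}
\qquad\text{and}\qquad
\kappa=\frac1N\max_{\eta\in[-1,1]^m}\norm{H\diag(\eta)F}_2 .
\end{equation}
For CERAR, the squared error is the least-squares objective $\Phi$ of \cite{MR} divided by $N^2c$. The matrix $H\diag(\eta)F$ is the first-order change in $T$ when each message $e$ is multiplied by $1+\eta_e$. Since $\norm{J}_2=N$, the number $\kappa$ measures the amplification of relative errors, such as those caused by rounding.

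Conditioning is measured in \cite{MR} through the encoding and observation matrices. That criterion is not informative for general protocols, because a sender can always orthonormalize its successive messages. On the construction of \cite[Corollary~1]{MR}, the two criteria give the same order $\epsilon^{-r_\star}$ (Proposition~\ref{prop:cerar}).

We will often run several protocols on disjoint sets of coordinates. Then $m$ and $\norm{E}_F^2$ add, and $\kappa$ is the largest of the individual condition numbers.

\noindent{\bf Related Work:} The closest work is \cite{MR}, which also proves that the rate must be at least one. For exact computation over finite fields, Zhou and Sun \cite{ZS} give a cut-set upper bound on throughput and a reduce-and-broadcast lower bound. These differ by almost a factor of two on rings and complete networks. Yang \cite{Yang} gives a partition formula for the throughput of merge-and-copy schedules over symmetric links. Approximate network codes over the reals were considered by Schwartz and M\'edard \cite{SM}.

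Several of our ingredients are classical. Sending a weak signal on top of a strong one is superposition coding \cite{Cover}. Cancelling one's own transmission from a returning mixture is the principle of analog network coding \cite{KGK}. The competition between approximation and rounding errors is familiar from approximate bilinear algorithms \cite{BLR}, and the tensor underlying our converse is a form of Strassen's tensor \cite{Str}. Lemma~\ref{lem:comm} is a sensitivity identity of the Tellegen type for signal-flow graphs; see \cite{CO} for that theory. On general networks we choose coefficients generically, following Koetter and M\'edard \cite{KM}.

\noindent{\bf Main Contributions:} (i) We lower the exponent $r_\star$ to $1$ with no increase in rate or rounds (Theorem~\ref{thm:protocol}). No choice of the CERAR matrices lowers it at all (Proposition~\ref{prop:cerar}). (ii) We determine the best condition number of any linear ring protocol, up to absolute constants, jointly in $N$, the rate and the error. We also find the exact leading constant as the rate tends to one, and at every rate when $N=3$ (Theorem~\ref{thm:main}). (iii) We extend both the protocol and the $1/\delta$ lower bound to arbitrary networks (Theorem~\ref{thm:net}).

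\section{Superposed Ring All-Reduce (SRAR) Protocol}

We first describe the protocol with a single root $W_0$. Split each gradient into $b$ chunks $g_i[1],\dots,g_i[b]$ of equal length, and fix $0<\epsilon\le1$. One packet travels around the ring in laps $t=0,\dots,b$. In lap $t$ it delivers $s[t]$ and collects the summands of $s[t+1]$, scaled by $\epsilon$.

{\bf Initialization:} Set $g_i[0]=g_i[b+1]=0$ for all $i$, and $v_0=0$.

\begin{algorithm}[ht]
\caption{SRAR with root $W_0$}\label{alg}
\begin{algorithmic}[1]
\For{$t=0,\dots,b$}
\State $W_0$ sends $v_t$ to $W_1$
\For{$i=1,\dots,N-1$}
\State $W_i$ receives $y_i[t]$ and sends $y_i[t]+\epsilon g_i[t+1]$ to $W_{i+1}$
\EndFor
\State If $t<b$, $W_0$ receives $y_N[t]$ and sets $v_{t+1}=g_0[t+1]+(y_N[t]-v_t)/\epsilon$
\EndFor
\State For $1\le t\le b$, output $\hat g_0[t]=v_t$ and $\hat g_i[t]=y_i[t]$ for $i\neq0$
\end{algorithmic}
\end{algorithm}

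The first hop of lap $0$ carries zero, and the last hop of lap $b$ is unused. We omit both, so Algorithm~\ref{alg} makes $Nb+N-2$ hops.

\subsection{Illustrative Example with $N=3$, $b=2$}

The packets are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
Lap & $W_0\to W_1$ & $W_1\to W_2$ & $W_2\to W_0$\\
\midrule
0 & & $\epsilon g_1[1]$ & $\epsilon(g_1[1]+g_2[1])$\\
1 & $s[1]$ & $s[1]+\epsilon g_1[2]$ & $s[1]+\epsilon(g_1[2]+g_2[2])$\\
2 & $s[2]$ & $s[2]$ & \\
\bottomrule
\end{tabular}
\end{center}
There are seven packets, whereas reducing and then broadcasting takes eight. The only error is the term $\epsilon g_1[2]$ at $W_2$. In lap $1$ the root subtracts the value that it actually sent. An error in its copy of $s[1]$ therefore does not enter $s[2]$, which is why powers of $1/\epsilon$ do not accumulate.

\subsection{Discussion of the SRAR protocol}

\begin{theorem}\label{thm:protocol}
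Let $0<\epsilon\le1$.
\begin{enumerate}
\item[(i)] For every $b$, Algorithm~\ref{alg} has error at most $\epsilon/\sqrt2$ and $\kappa\le N(1+\epsilon)^2/\epsilon$.
\item[(ii)] If $N\mid c$ and $c\mid d$, these bounds are achieved in $c+N-2$ rounds, with $d/c$ scalars on each link in each round. Each worker stores $(1+1/c)d$ scalars.
\item[(iii)] For any $c>N$ dividing $d$, such a schedule of $c+N-2$ rounds achieves error $O(\epsilon)$ and $\kappa=O(1/\epsilon)$, with constants that depend only on $N$.
\item[(iv)] With $b=d$, Algorithm~\ref{alg} sends $Nd+N-2$ scalars. No ring protocol with $\norm{E}_F<1$ sends fewer.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (i) and (ii) here, and (iii) and (iv) in Appendix, \S\ref{app:rounds}. Put $p_i=\sum_{0<j<i}g_j$ for $1\le i\le N$. Let $z_i[t]$ be the perturbation on the hop that delivers $y_i[t]$, and let $Z[t]=\sum_{i=1}^Nz_i[t]$. Whatever the value of $v_t$, we have $y_N[t]-v_t=\epsilon p_N[t+1]+Z[t]$. Hence, for $1\le t\le b$,
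\begin{equation}\label{eq:outputs}
v_t=s[t]+\frac{Z[t-1]}{\epsilon},\qquad
y_i[t]=s[t]+\epsilon p_i[t+1]+\frac{Z[t-1]}{\epsilon}+\sum_{j=1}^iz_j[t].
\end{equation}
Let $\Delta$ be the shift given by $(\Delta x)[t]=x[t+1]$. Setting $z=0$ gives
\begin{equation}\label{eq:E}
E_{ij}=\epsilon\,1[0<j<i]\,\Delta ,
\end{equation}
where $1[\cdot]$ is an indicator. Thus $\norm{E}_F^2\le\binom{N-1}2\epsilon^2d$, which gives the error bound. Note that $E=0$ when $b=1$.

The unperturbed messages on any one link form a vector of norm at most $(1+\epsilon)\sqrt N\norm g_2$. If $z=\diag(\eta)Fg$, each $z_i$ obeys the same bound. By \eqref{eq:outputs}, each worker's output then changes by at most $(N/\epsilon+N)(1+\epsilon)\sqrt N\norm g_2$. Stacking the $N$ outputs and dividing by $N$ proves (i).

For (ii), run $N$ copies with $b=c/N$ on disjoint chunks, one rooted at each worker. In round $h$, the copy rooted at $W_r$ uses the link leaving $W_{r+h}$, so the copies never collide. A non-root worker has used $g_i[t]$ before $y_i[t]$ arrives, and can overwrite it. The root overwrites $g_0[t]$ by $v_t$. One extra packet buffer therefore suffices.
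\end{proof}

For comparison, CERAR stores $(1+N/c)d$ scalars per worker. The next statement, proved in Appendix, \S\ref{app:cerar}, shows that optimizing its matrices cannot improve its exponent.

\begin{prop}\label{prop:cerar}
Fix $c>N$. As $\delta\downarrow0$, every CERAR scheme with error at most $\delta$ has $\kappa=\Omega(\delta^{-r_\star})$. The construction of \cite[Corollary~1]{MR} attains this order.
\end{prop}

\subsection{Optimal trade-off between rate, error and conditioning}

Let $\kappa^*(\calR,\delta)$ be the infimum of $\kappa$ over all $d$ and all linear ring protocols with rate at most $\calR$ and error at most $\delta$. Define
\[
\sigma=2(N-1)-N\calR,\qquad \Psi=\sqrt{\sigma(\sigma+1)},\qquad \zeta_N=\sqrt{\frac{(N-1)(N-2)}{12}} .
\]
Thus $\sigma d$ is the total number of scalars saved relative to the standard ring algorithm. For $1<\calR\le2-2/N$ we have $0\le\sigma<N-2$.

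\begin{theorem}[Optimal trade-off]\label{thm:main}
Let $N\ge3$ and $1<\calR\le2-2/N$.
\begin{enumerate}
\item[(i)] For all $0<\delta\le1/4$,
\[
\max\Big\{\frac N{31},\ \frac{\Psi}{70\,\delta}-N\Big\}\le\kappa^*(\calR,\delta)\le9\Big(N+\frac\Psi\delta\Big).
\]
In particular, $\kappa^*(\calR,\delta)=\Theta(N+\Psi/\delta)$ with absolute constants.
\item[(ii)] With $x_+=\max\{x,0\}$,
\[
\zeta_N\sqrt{(\sigma-N+3)_+}\le\liminf_{\delta\downarrow0}\delta\kappa^*(\calR,\delta)
\le\limsup_{\delta\downarrow0}\delta\kappa^*(\calR,\delta)\le\zeta_N\sqrt{\frac{\sigma}{N-2}} .
\]
Both bounds tend to $\zeta_N$ as $\calR\downarrow1$. For $N=3$, both equal $\sqrt{(4-3\calR)/6}$.
\end{enumerate}
\end{theorem}

The upper bounds use two refinements of SRAR and are proved in Appendix, \S\ref{app:upper}. The lower bounds are proved in Appendix, \S\ref{app:saw} and \S\ref{app:lower}. They start from the following identity, which holds on any network.

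\begin{lemma}\label{lem:comm}
Let $\lambda\in\mathbb R^N$ and $\Lambda=\diag(\lambda)\otimes I_d$. For a message $e$ from $W_j$ to $W_i$, put $\ell_e=\lambda_i-\lambda_j$. Then
\[
H\diag(\ell)F=[\Lambda,T]:=\Lambda T-T\Lambda .
\]
\end{lemma}

\begin{proof}
The received scalars $y$ and the outputs satisfy $y=Ay+Bg+z$ and $\hat g=Cy+Dg$, with $A$ strictly lower triangular. Thus $F=(I-A)^{-1}B$, $H=C(I-A)^{-1}$ and $T-D=CF=HB$. Let $\Lambda_{\rm s}$ and $\Lambda_{\rm r}$ be the $m\times m$ diagonal matrices that list $\lambda$ at the senders and at the receivers. Each worker uses only its own data, so
\[
\Lambda_{\rm s}A=A\Lambda_{\rm r},\qquad \Lambda_{\rm s}B=B\Lambda,\qquad \Lambda C=C\Lambda_{\rm r},\qquad \Lambda D=D\Lambda .
\]
It follows that $\diag(\ell)=(I-A)\Lambda_{\rm r}-\Lambda_{\rm s}(I-A)$. Therefore
$H\diag(\ell)F=C\Lambda_{\rm r}F-H\Lambda_{\rm s}B=\Lambda CF-HB\Lambda=[\Lambda,T]$.
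\end{proof}

\begin{remark}
For arithmetic with unit roundoff $u$, a natural first-order measure of total error is $\delta+u\kappa$. Fix $N$ and a rate in $(1,2-2/N)$. By Theorem~\ref{thm:main}, the best value of this measure is $\Theta(\sqrt u)$, while the best value for CERAR is $\Theta(u^{1/(r_\star+1)})$. In this sense, any saving over the standard rate costs half of the significant digits, and that price already buys every rate above one. The saving is thus useful when the number format is more precise than the application requires.
\end{remark}

\section{General Networks}

Now let the link from $W_i$ to $W_j$ have integer capacity $\beta_{ij}\ge0$. A protocol has \emph{throughput} $\rho>0$ if it sends at most $\beta_{ij}d/\rho$ scalars on each such link. For a partition $\mathcal P$ of the workers, let $\beta(\mathcal P)$ be the total capacity of the links that join different parts. Define
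\[
\rcut=\min_{X}\sum_{i\in X,\,j\notin X}\beta_{ij},\qquad
\rpart=\min_{|\mathcal P|\ge2}\frac{\beta(\mathcal P)}{2(|\mathcal P|-1)},
\]
where $X$ ranges over nonempty proper sets of workers. The following theorem is proved in Appendix, \S\ref{app:net}. Part (ii) is the usual cut-set argument and is included for completeness.

\begin{theorem}\label{thm:net}
Fix a network and $\rho>0$. The following hold as $\delta\downarrow0$, with constants that depend only on the network and $\rho$.
\begin{enumerate}
\item[(i)] If $\rho<\rcut$, some linear protocol has throughput $\rho$, error at most $\delta$ and $\kappa=O(1/\delta)$.
\item[(ii)] If $\rho>\rcut$, the error of linear protocols with throughput $\rho$ is bounded away from zero.
\item[(iii)] If $\rho>\rpart$, every linear protocol with throughput $\rho$ and error at most $\delta$ has $\kappa=\Omega(1/\delta)$.
\end{enumerate}
\end{theorem}

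\begin{remark}
If $\beta_{ij}=\beta_{ji}$, reducing and broadcasting along spanning trees achieves throughput $\rpart$ with zero error \cite[Theorem~4.2]{Yang}. For such networks, the best condition number is therefore bounded for $\rho\le\rpart$ and is $\Theta(1/\delta)$ for $\rpart<\rho<\rcut$. With unit capacities, this interval is $(N/2,N-1)$ for the complete network and $(N/(N-1),2)$ for the bidirectional ring. These are exactly the gaps between the two bounds of \cite{ZS}.
\end{remark}

\section{Conclusions and Future Work}

At every rate strictly between $1$ and $2(N-1)/N$, the best linear ring protocol has a condition number inversely proportional to its error. We have found the factor of proportionality up to an absolute constant, and exactly in the limit of rate one. Its exact value at intermediate rates remains open for $N\ge4$. So does the optimal conditioning below $\rpart$ on general asymmetric networks. We have not implemented SRAR. When $N\mid c$ it needs no matrix encoding or decoding, so it would be worth testing on the fast interconnects where computation outweighed the savings in \cite{MR}.

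\section{Appendix}

For a ring protocol, let $m_i$ be the number of scalars received by $W_i$. Let $F_i$ and $H_i$ be the corresponding rows of $F$ and columns of $H$, and let $F_{ik}$ be the part of $F_i$ that acts on $g_k$. If $C_i$ is the $d\times m_i$ matrix that $W_i$ applies to these scalars to form its output, then
\begin{equation}\label{eq:factor}
T_{ik}=C_iF_{ik}\qquad(k\ne i).
\end{equation}
We also use the following \emph{sawtooth} array, defined for distinct $i,k\in\{0,\dots,N-1\}$:
\begin{equation}\label{eq:saw}
S_{ik}=\frac12-\frac{(i-k)\bmod N}{N}=1[k<i]+\frac kN-\frac iN-\frac12 .
\end{equation}
It is invariant under rotations of the ring, and its row and column sums vanish. Moreover,
\[
\sum_{i\ne k}S_{ik}^2=N\sum_{j=1}^{N-1}\Big(\frac12-\frac jN\Big)^2=\zeta_N^2 .
\]

\subsection{Proof of Theorem \ref{thm:protocol}(iii) and (iv)}\label{app:rounds}

For (iii), we may assume that $c=Nb+q$ with $0<q<N$. Distribute $Nb$ chunks among the $N$ copies as in (ii). Fix an $N\times q$ Vandermonde matrix with distinct nodes. Give the copy rooted at $W_r$ a $(b+1)$-th chunk, namely the combination of the $q$ remaining chunks specified by row $r$. Stop the last lap of each copy after $q-1$ hops. The number of rounds is then $N(b+1)-1+(q-1)=c+N-2$.

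The last lap carries no superposed term. Each worker therefore learns $q$ of the coded sums exactly and can invert a $q\times q$ Vandermonde matrix. The norms of the additional encoding and decoding maps are bounded in terms of $N$, so (iii) follows from (i).

For (iv), suppose that $\norm E_F<1$. Then every $T_{jk}$ is invertible, and \eqref{eq:factor} gives $m_j\ge d$. Call $j$ \emph{tight} if $m_j=d$. In that case $F_{jk}$ is invertible for all $k\ne j$, so the first scalar received by $W_j$ depends on every $g_k$ with $k\ne j$. Each such $W_k$ must have sent a message by then. Thus every $W_i$ with $i\notin\{j,j+1\}$ receives its first scalar before $W_j$ does.

Apply this to the tight worker $j$ whose first reception is earliest. The only other worker that can be tight is $j+1$. Hence $m\ge Nd+N-2$. \qed

\subsection{Proof of Proposition \ref{prop:cerar}}\label{app:cerar}

We recall the facts that we need from \cite[Section~II]{MR}. CERAR treats the $d/c$ coordinates of a chunk identically, so we may take $d=c$. Write gradients as row vectors. Worker $W_i$ has a $c\times c$ encoder $\mathbf U_i$ and a $(c+N-1)\times c$ decoder $\mathbf R_i$, with rows numbered from $0$. Its first message is the first entry of $g_i\mathbf U_i$. Each later message is the last received scalar plus a function of $g_i$. The scalar received in round $h$ enters the output through row $h-1$ of $\mathbf R_i$. Let $\mathcal W_{i,l}$ consist of rows $l,\dots,l+c-1$ of $\mathbf R_i$. For $0\le l\le N-1$, the transfer matrix from $W_{i-1-l}$ to $W_i$ is $\mathbf U_{i-1-l}\mathcal W_{i,l}$.

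Constants below depend only on $N$ and $c$. Error at most $\delta$ gives $\mathbf U_{i-1-l}\mathcal W_{i,l}=I+O(\delta)$. Hence
\[
\mathcal W_{i+1,l+1}=\mathcal W_{i,l}D_{i,l},\qquad D_{i,l}=I+O(\delta),\qquad 0\le l\le N-2 .
\]
Let $a$ be row $0$ of $\mathbf R_0$, and let $D=D_{0,0}D_{1,0}\cdots D_{N-1,0}$. Following this relation around the ring shows that every row of $\mathbf R_0$ with index $jN$ has the form $a(I+O(\delta))$. It equals $aD^j$ when $jN\le c$.

Let $x$ and $u$ be the first columns of $\mathcal W_{0,0}^{-1}$ and $\mathbf U_{N-1}$, so that $x=(I+O(\delta))u$. Since $r_\star N\le c-1$, we have $aD^jx=1[j=0]$ for $0\le j\le r_\star$. Taking a finite difference, as in \cite{MR}, gives
\[
1=|a(D-I)^{r_\star}x|\le O(\delta^{r_\star})\norm a_2\norm u_2 .
\]

Consider the first message of $W_{N-1}$. Its row of $F$ has norm $\norm u_2$. A perturbation of it reaches $W_0$ in rounds $1,N+1,2N+1,\dots$, so its column of $H$ has norm at least $\norm a_2/2$ for small $\delta$. Taking $\eta$ supported on this message gives $\kappa\ge\norm a_2\norm u_2/(2N)=\Omega(\delta^{-r_\star})$.

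In the construction of \cite[Corollary~1]{MR}, the error is $O(\epsilon)$, $\norm{\mathbf U_i}_2=O(\epsilon^{-r_\star})$ and $\norm{\mathbf R_i}_2=O(1)$. Thus $\kappa\le\norm H_2\norm F_2=O(\epsilon^{-r_\star})$. \qed

\subsection{Proof of the upper bounds in Theorem \ref{thm:main}}\label{app:upper}

In this subsection the chunks are scalars. We run a variant of Algorithm~\ref{alg} on $b$ coordinates. On each of the other $d-b$ coordinates we run the exact one-chunk version, which sends $2N-2$ scalars. The ratio $f=(b-1)/d$ can be any rational number in $[0,1)$. If $\sigma=0$, then $f=0$ and $\epsilon=1$ give zero error and $\kappa\le4N$. So assume that $\sigma>0$.

{\bf Part (i):} Let $k=\lfloor\sigma\rfloor+1\le N-2$ and $a=N-1-k$, and take $\epsilon\le1/2$. We make two changes to the algorithm.

First, in each lap $1\le t\le b-1$, the workers $W_1,\dots,W_{a-1}$ also pass along the unscaled running sum of chunk $t+1$. Each $W_i$ with $2\le i\le a$ thereby learns $p_i[t+1]$ and subtracts $\epsilon p_i[t+1]$ from its output. The outputs of $W_0,\dots,W_a$ are now exact. The total number of scalars is
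\[
Nb+N-2+(a-1)(b-1)+(2N-2)(d-b)=(2N-2-kf)d .
\]

Second, each $W_i$ with $i>a$ decodes backwards:
\[
\hat g_i[b]=y_i[b],\qquad \hat g_i[t]=y_i[t]-\epsilon\big(\hat g_i[t+1]-g_i[t+1]\big)\quad(t<b).
\]
Its error $e_i=\hat g_i-s$ satisfies $e_i[b]=0$ and
\[
e_i[t]=-\epsilon\Big(g_0+\sum_{j>i}g_j\Big)[t+1]-\epsilon e_i[t+1].
\]
The parenthesis contains $N-i$ gradients, and $\sum_{i>a}(N-i)=k(k+1)/2$. Therefore
\[
\norm E_F^2\le(b-1)\frac{k(k+1)}2\,\frac{\epsilon^2}{1-\epsilon^2}\le\frac23fk(k+1)\epsilon^2d .
\]
Choose a rational $f<1$ in $[\sigma/k,\,3\sigma/(2k)]$. The rate is then at most $\calR$, and $\norm E_F^2\le\sigma(\sigma+2)\epsilon^2d\le2\Psi^2\epsilon^2d$.

We now repeat the estimate of $\kappa$ from Theorem~\ref{thm:protocol}(i). For $i>a$, backward decoding multiplies the output perturbation by at most $1/(1-\epsilon)$. For $i\le a$, the extra messages add at most $\epsilon N\sqrt N\norm g_2$, which is a smaller increase in the bound. Hence
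\[
\kappa\le\frac{N(1+\epsilon)^2}{\epsilon(1-\epsilon)}\le\frac{9N}{2\epsilon}.
\]
Taking $\epsilon=\min\{1/2,\,N\delta/(\sqrt2\Psi)\}$ gives error at most $\delta$ and $\kappa\le9(N+\Psi/\delta)$.

{\bf Part (ii):} Fix a rational $f\in[\sigma/(N-2),1)$ and return to the original Algorithm~\ref{alg}. The total number of scalars is $(2N-2-(N-2)f)d\le N\calR d$. Put
\[
\alpha_i=\frac12+\frac iN,\qquad \alpha_j'=-\frac jN-1[j=0].
\]
By \eqref{eq:saw}, $1[0<j<i]-\alpha_i-\alpha_j'=S_{ij}$ for $i\ne j$.

On the $b$ coordinates, let $W_j$ multiply its input by $I-\epsilon\alpha_j'\Delta$, and let $W_i$ multiply its output by $I-\epsilon\alpha_i\Delta$. Finally, let $W_i$ add the linear function of $g_i$ that makes $E_{ii}=0$. By \eqref{eq:E}, we now have $E_{ij}=\epsilon S_{ij}\Delta+O(\epsilon^2)$ for $i\ne j$. Since $\norm\Delta_F^2=b-1$, the error is $(1+O(\epsilon))\epsilon\zeta_N\sqrt f/N$. The multipliers have norm $1+O(\epsilon)$, so $\kappa\le(1+O(\epsilon))N/\epsilon$. Let $\epsilon\downarrow0$ and then $f\downarrow\sigma/(N-2)$. \qed

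\subsection{A lower bound for the sawtooth array}\label{app:saw}

The converse will attach a subspace of $\mathbb R^d$ to each worker. The next lemma shows that if their total dimension exceeds $2d$, the sawtooth cannot be cancelled on all of them by row and column corrections.

\begin{lemma}\label{lem:saw}
For $0\le i<N$, let $V_i\in\mathbb R^{d\times d_i}$ have orthonormal columns, and let $U_i\in\mathbb R^{d\times d_i}$ and $\Omega_i\in\mathbb R^{d\times d}$ be arbitrary. Put
\[
Y_{ik}=V_i^T(S_{ik}I+\Omega_k)-U_i^T,\qquad \calY=\sum_{i\ne k}\norm{Y_{ik}}_F^2 .
\]
If $\sum_id_i\ge(2+\nu)d$ with $\nu\ge0$, then $\calY\ge\nu(\nu+1)d/196$.
\end{lemma}

\begin{proof}
We first show that, for every $N\ge3$ and all $d_i$,
\begin{equation}\label{eq:base}
16\,\calY\ge\sum_id_i-2d .
\end{equation}
Color the ring with cube roots of unity $\lambda_j$ so that neighbors differ. For each $j$, define $\theta_j\in\mathbb C^N$, supported on $\{j-1,j,j+1\}$, by
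\[
\theta_{j,j-1}=\frac1{\lambda_j-\lambda_{j-1}},\qquad \theta_{j,j+1}=\frac1{\lambda_{j+1}-\lambda_j},\qquad \theta_{jj}=-\theta_{j,j-1}-\theta_{j,j+1}.
\]
Then $\sum_k\theta_{jk}=\sum_k\lambda_k\theta_{jk}=0$. The weights $a_{ijk}=(\lambda_i-\lambda_k)\theta_{jk}$ thus satisfy $a_{iji}=0$ and $\sum_ka_{ijk}=0$. Let $Z$ be the square matrix of order $\sum_id_i$ with blocks
\[
Z_{ij}=\sum_{k\ne i}a_{ijk}Y_{ik}V_j .
\]
For $k=j-1,j,j+1$, the moduli $|a_{ijk}|$ are at most $1,2,1$, respectively. The triangle inequality over these three offsets gives $\norm Z_F\le4\sqrt{\calY}$.

We claim that
\begin{equation}\label{eq:second}
\sum_{k\ne i}a_{ijk}S_{ik}=1[i=j]+\lambda_ix_j+x_j'
\end{equation}
for numbers $x_j,x_j'$ that do not depend on $i$. By rotation we may take $j=1$, so that $k\in\{0,1,2\}$, and use the second form in \eqref{eq:saw}. The terms independent of $k$ contribute zero, and the term $k/N$ contributes an affine function of $\lambda_i$. The sum $\sum_ka_{i1k}1[k<i]$ is $0$ for $i=0$, is $a_{110}=1$ for $i=1$, and is $\sum_ka_{i1k}=0$ for $i\ge2$. This proves \eqref{eq:second}.

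In $Z_{ij}$ the terms containing $U_i$ cancel, and $\sum_ka_{ijk}\Omega_k$ is also affine in $\lambda_i$. Hence
\[
Z_{ij}=1[i=j]\,I+V_i^T(\lambda_iX_j+X_j')V_j
\]
for some $d\times d$ matrices $X_j,X_j'$. So $Z-I$ has rank at most $2d$, and $Z$ acts as the identity on a subspace of dimension at least $\sum_id_i-2d$. This dimension is a lower bound for $\norm Z_F^2$, which proves \eqref{eq:base}.

If $\nu<2$, then \eqref{eq:base} gives $\calY\ge\nu d/16\ge\nu(\nu+1)d/48$. Otherwise put $q=\nu+2$, so that $4\le q\le N$, and let $h=\lfloor q/4\rfloor$ and $n=\lfloor N/h\rfloor$. Then $n\ge4$ and $N/n\le5h/4$. Starting at worker $0$, cut the ring into $n$ arcs of length at least $h$. Call the first worker of each arc its leader.

For a leader $i$, average $Y_{ik}$ over $k$ in each arc other than its own. By \eqref{eq:saw}, the averaged sawtooth is the sawtooth for $n$ workers, plus a term depending only on the row and a term depending only on the column. These terms can be absorbed into the matrices $U$ and $\Omega$. We may therefore apply \eqref{eq:base} to the averages. By convexity of the squared norm,
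\[
\frac{16}h\sum_{i\text{ leader}}\ \sum_{k\ne i}\norm{Y_{ik}}_F^2\ge\sum_{i\text{ leader}}d_i-2d .
\]
Average this over the $N$ rotations of the arcs. Each worker is a leader in a fraction $n/N$ of them, so
\[
16\,\calY\ge h\Big(q-\frac{2N}n\Big)d\ge h\Big(q-\frac{5h}2\Big)d\ge\frac{11}{128}q^2d .
\]
The last step uses concavity in $h$ and $q/8\le h\le q/4$. The lemma follows because $11/2048>1/196$ and $q^2\ge\nu(\nu+1)$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:main}}\label{app:lower}

Fix a ring protocol with rate at most $\calR$ and error at most $\delta\le1/4$.

{\bf The bound $\kappa\ge N/31$:} Take $\lambda_j=\cos(2\pi j/N)$ in Lemma~\ref{lem:comm}. Since $|\ell_e|\le2\pi/N$, we get $\norm{[\Lambda,T]}_2\le2\pi\kappa$. Multiply $[\Lambda,T]=[\Lambda,J]+[\Lambda,E]$ on the right by the isometry $(\one\otimes I_d)/\sqrt N$ and take Frobenius norms. Using $\sum_j\lambda_j=0$ and $\sum_j\lambda_j^2=N/2$, we find
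\[
2\pi\kappa\sqrt d\ge N\sqrt{d/2}-2\delta N\sqrt d ,
\]
and so $\kappa\ge N/31$.

{\bf A relation at each worker:} Fix $i$ and take $\lambda_k=\frac12-\frac{(k-i)\bmod N}N$. These numbers have mean $1/(2N)$ and differ by at most $1$. They satisfy $\lambda_k-\lambda_{k-1}=1[k=i]-1/N$, and $\lambda_k=-S_{ik}$ for $k\ne i$. Lemma~\ref{lem:comm} gives
\[
H_iF_i=\frac1NHF+[\Lambda,T].
\]
Average the $N$ block rows of this identity. With $\bar H_i=\frac1N(\one^T\otimes I_d)H_i$, we obtain
\begin{equation}\label{eq:link}
\bar H_iF_{ik}=\Omega_k+S_{ik}I+E'_{ik}\qquad(k\ne i),
\end{equation}
where
\[
\Omega_k=\frac1{N^2}\sum_j(HF)_{jk}+\frac I{2N},\qquad E'_{ik}=\frac1N\sum_j(\lambda_j-\lambda_k)E_{jk}.
\]
Note that $\Omega_k$ does not depend on $i$. The bound $\norm{HF}_2\le N\kappa$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sizes}
\norm{[\Omega_0\ \cdots\ \Omega_{N-1}]}_2\le\frac{\kappa+1/2}{\sqrt N},\qquad \sum_{i\ne k}\norm{E'_{ik}}_F^2\le\norm E_F^2 .
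\end{equation}

The pairs $(u,w)\in\mathbb R^{2d}$ with $u^TC_i=w^T\bar H_i$ form a space of dimension at least $2d-m_i$. By \eqref{eq:factor} and \eqref{eq:link}, each such pair satisfies
\begin{equation}\label{eq:relation}
w^T(S_{ik}I+\Omega_k)-u^T=u^TE_{ik}-w^TE'_{ik}\qquad(k\ne i).
\end{equation}
The dimensions of these $N$ spaces sum to at least $2Nd-m\ge(2+\sigma)d$.

{\bf Removing directions of large error:} Fix $0<\tau\le1/2$, and form the block rows $E_i=[E_{ik}]_{k\ne i}$ and $E_i'=[E'_{ik}]_{k\ne i}$. Require $u$ to be orthogonal to the left singular vectors of $E_i$ whose singular values exceed $\tau\sqrt{N-1}$. Impose the same condition on $w$ for $E_i'$. By \eqref{eq:sizes}, the total number of new constraints over all $i$ is at most
\[
\frac{2\norm E_F^2}{\tau^2(N-1)}\le\frac{3N\delta^2d}{\tau^2}.
\]
For the remaining pairs, average \eqref{eq:relation} over $k\ne i$. The sawtooth drops out, and we get
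\begin{equation}\label{eq:ratio}
(1-\tau)\norm u_2\le\Big(\frac{\kappa+1/2}{\sqrt{N(N-1)}}+\tau\Big)\norm w_2 .
\end{equation}
In particular, $w$ determines $u$. The vectors $w$ that occur form a subspace $\calV_i\subseteq\mathbb R^d$, and
\begin{equation}\label{eq:dims}
\sum_i\dim\calV_i\ge\big(2+\sigma-3N\delta^2/\tau^2\big)d .
\end{equation}
Let $V_i$ have orthonormal columns in $\calV_i$, and let $U_i$ list the corresponding vectors $u$. Put $\mu=\max_i\norm{U_i}_2$. In the notation of Lemma~\ref{lem:saw}, \eqref{eq:relation} says that $Y_{ik}=U_i^TE_{ik}-V_i^TE'_{ik}$. Hence
\begin{equation}\label{eq:Yupper}
\sqrt{\calY/d}\le(\mu+1)N\delta .
\end{equation}

{\bf Part (i):} Take $\tau=1/2$, and let $V_i$ be an orthonormal basis of $\calV_i$. Since $N\ge3$, \eqref{eq:ratio} gives
\[
(\mu+1)N\le\sqrt6\,(\kappa+1/2)+2N\le\tfrac52(\kappa+N).
\]
If $12N\delta^2\le\sigma/2$, then by \eqref{eq:dims} Lemma~\ref{lem:saw} applies with $\nu=\sigma/2$. It gives $\sqrt{\calY/d}\ge\Psi/28$, and \eqref{eq:Yupper} yields $(\kappa+N)\delta\ge\Psi/70$. If instead $12N\delta^2>\sigma/2$, then $N^2\delta^2>N\sigma/24\ge\Psi^2/24$, and the same conclusion holds.

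{\bf Part (ii):} We may assume that $\sigma>N-3$. Constants in this part depend only on $N$. Take $\tau=\sqrt\delta$. By \eqref{eq:dims}, the intersection $\calV=\bigcap_i\calV_i$ has dimension at least $(\sigma-N+3-3N\delta)d$. Let every $V_i$ be the same orthonormal basis $V$ of $\calV$. The rows and columns of the sawtooth sum to zero, so the arrays $(S_{ik}V^T)_{i\ne k}$ and $(V^T\Omega_k-U_i^T)_{i\ne k}$ are orthogonal. Therefore $\calY\ge\zeta_N^2\dim\calV$.

It remains to sharpen the bound on $\mu$. By \eqref{eq:relation} and the constraints imposed above,
\[
\norm{V^T\Omega_k-U_i^T}_2=O(\tau\mu+1)\qquad(k\ne i).
\]
This also holds for $k=i$. Indeed, choose $j,l$ so that $i,j,l$ are distinct, and compare $V^T\Omega_i$, $U_j^T$, $V^T\Omega_l$ and $U_i^T$ in turn. Averaging over all $N$ values of $k$ and using \eqref{eq:sizes} gives $\mu\le\kappa/N+O(\tau\mu+1)$. For small $\delta$, \eqref{eq:Yupper} now gives
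\[
\zeta_N\sqrt{\sigma-N+3-3N\delta}\le\big(1+O(\sqrt\delta)\big)\kappa\delta+O(\delta).
\]
This is uniform in $d$ and in the protocol, so letting $\delta\downarrow0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:net}}\label{app:net}

{\bf Part (i):} We replace each lap by a \emph{stage} of $q+N-2$ rounds. In each round, link $(i,j)$ carries $\beta_{ij}$ scalars. Let $p=q\rcut$. At the start of a stage, $W_0$ holds $v\in\mathbb R^p$ and each other $W_j$ holds $w_j\in\mathbb R^p$. The root sends linear functions of $v$ alone. Every other $W_j$ sends linear functions of $w_j$ and of the scalars received earlier in the stage. At the end, each $W_i$ maps its received scalars linearly to a vector
\[
y_i=A_iv+\sum_{j\ne0}B_{ij}w_j\in\mathbb R^p .
\]

Regard all local coefficients as indeterminates, and regard link $(i,j)$ as $\beta_{ij}$ parallel edges. By Menger's theorem, there are $\rcut$ edge-disjoint simple paths from any worker to any other. Pipelining $q$ scalars along each path takes at most $q+N-2$ rounds. Thus, for each $i\ne0$, some choice of coefficients gives $A_i=I$, and some choice gives $B_{0i}=I$. The polynomial $\prod_{i\ne0}\det A_i\det B_{0i}$ is therefore nonzero. Fix real coefficients at which it does not vanish. After local changes of basis, we may assume that $A_i=B_{0i}=I$ for all $i\ne0$.

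Take $d=bp$ and run stages $t=0,\dots,b$ with $v=v_t$ and $w_j=\epsilon g_j[t+1]$. The root sets
\[
v_0=0,\qquad v_{t+1}=g_0[t+1]+(y_0-A_0v_t)/\epsilon .
\]
The outputs for chunk $t$ are $v_t$ at the root and the vectors $y_i$ of stage $t$ elsewhere. Without perturbations, $v_t=s[t]$. So the error is $O(\epsilon)$ and $\norm F_2=O(1)$. As in \eqref{eq:outputs}, $y_0-A_0v_t$ does not depend on $v_t$, and hence $\norm H_2=O(1/\epsilon)$. The throughput is
\[
\frac{bq}{(b+1)(q+N-2)}\,\rcut ,
\]
which exceeds $\rho$ for large fixed $b$ and $q$.

{\bf Part (ii):} Let $X$ be a minimum cut, $k\in X$ and $i\notin X$. The block $T_{ik}$ factors through the scalars that leave $X$, so its rank is at most $\rcut d/\rho$. Hence $\norm{E_{ik}}_F^2\ge(1-\rcut/\rho)d$.

{\bf Part (iii):} Choose a partition $\mathcal P$ into $n$ parts with $\gamma:=2(n-1)-\beta(\mathcal P)/\rho>0$. Merge each part into one worker. Keep one input and one output from each part, and set the other inputs to zero. We obtain a linear protocol for $n$ workers with $m\le(2n-2-\gamma)d$ messages. Its matrices $T,E,F,H$ are submatrices of the original ones. We keep the original values of $\kappa$ and $\delta$, and write $K$ for constants that depend only on $N$.

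For each ordered pair $a$ of parts, the messages between them contribute a product $H_aF_a$ of norm at most $N\kappa$. Its rank is at most the number of these messages. Using a singular value decomposition, replace $H_a$ and $F_a$ by matrices of the same sizes, with the same product, and with norms at most $\sqrt{N\kappa}$. Lemma~\ref{lem:comm} involves only these products, so it remains valid. We now have $\norm H_2,\norm F_2\le K\sqrt\kappa$.

Let $P=(I_n-\one\one^T/n)\otimes I_d$, so that $PJ=JP=0$. Let $L_i$ be the matrix $\diag(\ell)$ of Lemma~\ref{lem:comm} when $\lambda$ is the $i$-th unit vector $\mathbf e_i$. That lemma gives
\[
PH\,L_iF(\one\otimes I_d)=nP(\mathbf e_i\otimes I_d)+(\text{a matrix of Frobenius norm at most }K\delta\sqrt d).
\]
Placing these blocks side by side gives $PHX=nP+E_1$, where $\norm X_2\le K\sqrt\kappa$ and $\norm{E_1}_F^2\le K\delta^2d$.

Mirsky's inequality \cite{Mir} states that the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. The matrix $nP$ has $(n-1)d$ singular values equal to $n\ge2$. So at least $(n-1-K\delta^2)d$ singular values of $PHX$ are at least $1$. Consequently, that many singular values of $PH$ are at least $1/(K\sqrt\kappa)$. The same argument, applied to $(\one^T\otimes I_d)HL_iFP$, gives the same conclusion for $FP$. Let $\mathcal A,\mathcal B\subseteq\mathbb R^m$ be spanned by the corresponding right singular vectors of $PH$ and left singular vectors of $FP$.

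Finally take $\lambda_i=i$ in Lemma~\ref{lem:comm}, and put $L=\diag(\ell)$. Its diagonal entries are nonzero integers, so $\norm{L^{-1}}_2\le1$. The subspace $\mathcal A\cap L\mathcal B$ has dimension
\[
r\ge2(n-1-K\delta^2)d-m\ge(\gamma-2K\delta^2)d .
\]
Let $Z$ be an $m\times r$ orthonormal basis of it. Then $Z^T=Q_1PH$ and $Z=LFPQ_2$ for matrices with $\norm{Q_1}_2,\norm{Q_2}_2\le K\sqrt\kappa$. Since $P[\Lambda,J]P=0$,
\[
I_r=Z^TZ=Q_1P[\Lambda,T]PQ_2=Q_1P[\Lambda,E]PQ_2 .
\]
Taking Frobenius norms gives $\sqrt r\le K\kappa\delta\sqrt d$. For small $\delta$ we have $r\ge\gamma d/2$, and so $\kappa=\Omega(1/\delta)$. \qed

\end{document}
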